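\documentclass[12pt]{iopart}
\usepackage{amssymb}

\begin{document}
\title{Quantum dynamics of the damped harmonic oscillator with a discrete reservoir}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Permanent damping of a quantum harmonic oscillator is generally held to require a continuum of reservoir oscillators. We show that a countable set is sufficient. For Ohmic damping, and for a broad class of other damping laws, we construct a discrete reservoir that gives exactly the required damping up to any chosen time and produces no recurrences afterwards. At all times the response and the thermal correlation functions differ from those of the continuum by at most a multiple of $\varphi(t)$, which can be made arbitrarily small. Here $\varphi$ is any regularly decaying function that is not square integrable, for example $(1+t)^{-1/2}$. No discrete reservoir achieves a square-integrable $\varphi$, so the result is sharp. A single reservoir damps oscillators of every frequency, and its own frequencies can all be rational. The Hamiltonian is diagonalized, and the oscillator is shown to relax to thermal equilibrium from an arbitrary initial state.
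\end{abstract}

\section{Introduction}
The equation
\begin{equation} \label{ohm}
\ddot q+\gamma\dot q+\omega_0^2q=F(t)
\end{equation}
describes an oscillator that loses its energy and never regains it. To quantize such a system canonically one must supply degrees of freedom that accept the energy, and these are usually a reservoir of further oscillators~\cite{mag59,for88}. How large the reservoir must be is the subject of this paper.

A finite reservoir gives quasi-periodic motion, and the damping in (\ref{ohm}), called Ohmic, is normally recovered by a limiting procedure~\cite{tat87}. Philbin~\cite{phi12} avoided the limit by starting from the continuum reservoir of Huttner and Barnett~\cite{hut92}. He found a coupling that gives exact Ohmic motion, diagonalized the Hamiltonian for a wide class of couplings, and obtained the thermal correlation functions. He also argued that a continuum differs qualitatively from any countable set of oscillators, even an infinite one. The continuum theory has since been developed further~\cite{phi16,bar23}, and in~\cite{bar23} the oscillator is shown to relax to the reduced thermal state of the coupled system.

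Much less has been achieved with discrete reservoirs. Equally spaced frequencies can give exact exponential decay, but only until the first recurrence~\cite{bix68,mil83}. Rigorous discretization schemes likewise control the error on a finite time interval~\cite{veg15,woo16,alq26}, and an optimized finite set of frequencies postpones the return of the energy without preventing it~\cite{koc05}. Bounds uniform in time are available for auxiliary modes with complex frequencies~\cite{hua26}, but such modes are themselves damped. It is known that coupling to a dense set of discrete frequencies can produce a singular continuous spectrum~\cite{don65,fac19}. A continuous spectrum, however, guarantees decay only in a time average, and there are whole families of rank-one perturbations in which pointwise decay fails~\cite{lev25}.

Here we show that the damping obtained from a continuum can be obtained, for all time, from a countable set of oscillators, and we find exactly how good the agreement can be. The reservoir is constructed without tuning it to the frequency of the oscillator. It reproduces the damping law exactly up to an arbitrary time $T$, and at all times its error in the response and in the thermal correlation functions is bounded by a small multiple of a prescribed envelope $\varphi(t)$. Under a mild regularity assumption on $\varphi$, this is possible if and only if $\int\varphi^2\rmd t=\infty$. We know of no earlier discrete reservoir with such a bound.

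The same threshold governs the Fourier coefficients of singular measures, by a theorem of Ivashev-Musatov~\cite{iva56,kor77}, and our use of a rapidly accelerating phase together with van der Corput's lemma is taken from that subject. The theorem itself does not solve our problem. It provides one singular measure, whereas we need a purely atomic measure (the reservoir) such that a whole family of other measures (the normal modes of the attached oscillators), each depending nonlinearly on it, has the prescribed Fourier decay.

Section~\ref{sec:L} sets up the dynamics for a general reservoir. The main result is stated in section~\ref{sec:result}, where it is also shown to be sharp, and it is proved in sections~\ref{sec:I} and~\ref{sec:II}. Quantization and thermal equilibrium are treated in sections~\ref{sec:quant} and~\ref{sec:thermal}, and section~\ref{sec:concl} discusses the scope of the results.

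\section{Lagrangian and dynamical equations} \label{sec:L}
We measure times and frequencies in a fixed unit and take the Lagrangian~\cite{for88}
\begin{equation} \label{L}
L=\frac12\dot q^2-\frac12\Omega^2q^2+\frac12\sum_n\left[\dot X_n^2-\left(\omega_nX_n-\frac{\alpha_n}{\omega_n}q\right)^2\right],
\end{equation}
with $\Omega\geq0$, distinct frequencies $\omega_n>0$ and real couplings $\alpha_n\neq0$. We call this reservoir discrete. For a continuum the sum becomes an integral over $\omega>0$ with a coupling function $\alpha(\omega)$, and a reservoir may also contain both kinds of term. All cases are described by an even measure $\kappa$ on the real line, with no atom at zero:
\begin{equation} \label{kappa}
\fl
\rmd\kappa=\left\{\frac\pi2\sum_n\frac{\alpha_n^2}{\omega_n^2}\left[\delta(\omega-\omega_n)+\delta(\omega+\omega_n)\right]+w(\omega)\right\}\rmd\omega,\qquad w(\omega)=\frac{\pi\alpha^2(|\omega|)}{2\omega^2}.
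\end{equation}
We assume that $\int\rmd\kappa/(1+\omega^2)<\infty$. If $\kappa$ is finite, expansion of the square in (\ref{L}) gives the Lagrangian of~\cite{phi12}, with a free-oscillation frequency $\omega_b$ given by $\omega_b^2=\Omega^2+\kappa(\mathbb R)/\pi$. The friction kernel and its transform are
\begin{equation} \label{Y}
\fl
\Gamma(t)=\frac1\pi\int\rme^{-\rmi\omega t}\rmd\kappa(\omega),\qquad Y(z)=\frac{z}{\pi\rmi}\int\frac{\rmd\kappa(\omega)}{\omega^2-z^2},\qquad \mathrm{Im}\,z>0,
\end{equation}
where $\Gamma$ is in general a distribution. The real part of $Y$ is the Poisson integral of $\kappa$.

Let $x=(q,X_1,X_2,\ldots)$ be square summable and put $e_0=(1,0,0,\ldots)$. The potential energy is a densely defined non-negative quadratic form in $x$, and it is closed by Fatou's lemma. It therefore equals $\frac12\langle x,Ax\rangle$ for a self-adjoint operator $A\geq0$, and the equation of motion is $\ddot x=-Ax$. Minimizing $\langle x,(A+s)x\rangle-2q$ for $s>0$ gives
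\begin{equation} \label{res}
\fl
(A+s)^{-1}e_0=m(s)\left(1,\frac{\alpha_1}{\omega_1^2+s},\ldots\right),\qquad
\frac1{m(s)}=s+\Omega^2+\frac1\pi\int\frac{s\,\rmd\kappa(\omega)}{s+\omega^2}.
\end{equation}
The normal modes are described by the even probability measure $\mu$ for which $m(s)=\int\rmd\mu/(\omega^2+s)$. The response to a unit impulse is $G(t)=\int\omega^{-1}\sin\omega t\,\rmd\mu$, and (\ref{res}) gives the mobility
\begin{equation} \label{R}
R(z)=\int_0^\infty\dot G(t)\rme^{\rmi zt}\rmd t=\frac1{Y(z)-\rmi z+\rmi\Omega^2/z}.
\end{equation}
The real part of $R$ is the Poisson integral of $\pi\mu$. If the reservoir starts from rest with $X_n=\alpha_nq(0)/\omega_n^2$, and a force $F$ acts on the oscillator, then
\begin{equation} \label{sol}
\fl
q(t)=q(0)\left[1-\Omega^2\int_0^tG(t')\rmd t'\right]+\dot q(0)G(t)+\int_0^tG(t-t')F(t')\rmd t'.
\end{equation}

It is useful to treat the response and the correlation functions together. For $\Omega>0$ put $\rmd S=\rmd\mu/\omega^2$, which has total mass $m(0^+)=\Omega^{-2}$, and for $\Omega=0$ put $S=\mu$. Define
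\begin{equation} \label{K}
K[g](t)=\int g(\omega)\rme^{-\rmi\omega t}\rmd S(\omega),
\end{equation}
understood as a tempered distribution if the integral diverges. When $\Omega>0$, the bracket in (\ref{sol}) is $\Omega^2K[1]$, while $G=K[\rmi\omega]$ and $\dot G=K[\omega^2]$. When $\Omega=0$ we have $\dot G=K[1]$.

Two continua give Ohmic damping:
\begin{equation} \label{examples}
w=\gamma,\quad\Omega=\omega_0\qquad\mathrm{and}\qquad w=\frac{\gamma\omega_0^2}{\omega^2+\gamma^2},\quad\Omega=0.
\end{equation}
The first has $Y=\gamma$, so that (\ref{sol}) is the general solution of (\ref{ohm}). The second is the coupling found in~\cite{phi12}. For it, $\dot G$ is the solution of (\ref{ohm}) with $F=0$, $q(0)=1$ and $\dot q(0)=0$.

\section{Discrete reservoir for Ohmic and general damping} \label{sec:result}
We call a density $w$ \emph{regular} if it is even and smooth, if it and each of its derivatives are bounded, and if $w\geq c(1+|\omega|)^{-r}$ for some $c,r>0$. Both densities in (\ref{examples}) are regular. An \emph{envelope} is a positive function $\varphi$ on $[0,\infty)$ such that
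\begin{equation} \label{env}
\fl
\varphi(t)\ \mbox{decreases to zero,}\qquad(1+t)^a\varphi(t)\ \mbox{is non-decreasing for some}\ a<1.
\end{equation}
The weights $g$ in (\ref{K}) are taken to be locally absolutely continuous, and for a fixed $p\geq6$ we set
\begin{equation} \label{norm}
\|g\|=\int\frac{|g(\omega)|+|g'(\omega)|}{(1+|\omega|)^p}\,\rmd\omega.
\end{equation}

Our main result is the following. Let a continuum reservoir with regular density $w_0$ be given, its quantities being marked by a subscript $0$, and let $\varphi$ be an envelope with
\begin{equation} \label{div}
\int_0^\infty\varphi^2(t)\,\rmd t=\infty.
\end{equation}
Choose any $T>0$, $\varepsilon>0$, $\Lambda>1$ and any dense set $\mathcal D\subset(0,\infty)$. \emph{Then there is a discrete reservoir, with all its frequencies in $\mathcal D$, that has these three properties.}
\begin{enumerate}
\item[(i)] \emph{$\Gamma=\Gamma_0$ on $(-T,T)$, and $G(t)=G_0(t)$ for $0\leq t\leq T$ and every $\Omega\geq0$.}
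\item[(ii)] \emph{For every $\Omega$ in $\mathcal O_\Lambda=\{0\}\cup[1/\Lambda,\Lambda]$, every $g$ with $\|g\|<\infty$ and every real $t$,}
\begin{equation} \label{main}
\left|K[g](t)-K_0[g](t)\right|\leq\varepsilon\,\|g\|\,\varphi(|t|).
\end{equation}
\item[(iii)] \emph{For every other $\Omega>0$, (\ref{main}) holds with $\varepsilon$ replaced by a finite constant depending on $\Omega$.}
\end{enumerate}
The difference in (\ref{main}) is a continuous function even when its two terms are distributions.

Examples of admissible envelopes are $(1+t)^{-1/2}$ and $[(1+t)\ln(8+t)]^{-1/2}$, and $\mathcal D$ may be the positive rationals. With $w_0=\gamma$ and $\Omega=\omega_0$, the motion (\ref{sol}) obeys (\ref{ohm}) exactly up to time $T$, whatever the initial data, the force and the frequency $\omega_0$. The free motion then stays within a multiple of $\varphi$ of the Ohmic solution for ever. With the second density in (\ref{examples}), the same is true of the Ohmic solution of~\cite{phi12}.

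Condition (\ref{div}) cannot be weakened. For a discrete reservoir $\mathrm{Re}\,Y(\omega+\rmi0)=0$ for almost every $\omega$. The boundary values of $Y$ and $R$ are finite almost everywhere, so $\mathrm{Re}\,R=|R|^2\,\mathrm{Re}\,Y$ also vanishes almost everywhere, and $\mu$ is singular. The measure $\mu_0$ has a density, because $R_0$ is locally bounded up to the real axis. If $\dot G-\dot G_0$ were square integrable, Plancherel's theorem would give $\mu-\mu_0$ a density as well, which is a contradiction. Thus \emph{when $\varphi$ is square integrable, (\ref{main}) fails for every discrete reservoir, every $\Omega$ and every $\varepsilon$.}

Nor can faster decay be obtained by preparing the reservoir specially. In any motion of finite energy, the spectral theorem gives $\dot q(t)=\int\rme^{-\rmi\omega t}\rmd\lambda$ for a finite complex measure $\lambda$ that is absolutely continuous with respect to $\mu$, and hence singular. Suppose that $\dot q$ is square integrable on $t>0$, and let $y\in L^2$ have Fourier transform $\dot q(t)\theta(t)$. Since $(1+\rmi\omega)^{-1}=\int_0^\infty\rme^{-s-\rmi\omega s}\rmd s$, the transform of the finite measure $(\rmd\lambda-y\,\rmd\omega)/(1+\rmi\omega)$ vanishes for $t>0$. By the theorem of F and M Riesz~\cite{koo98}, a finite measure whose transform vanishes on a half-line has a density. Hence $\lambda=0$, and with a discrete reservoir
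\begin{equation} \label{nogo}
\mbox{either}\quad\dot q\equiv0\qquad\mbox{or}\qquad\int_0^\infty\dot q^2\,\rmd t=\infty.
\end{equation}
Exactly exponential decay for all time does therefore need more than a discrete reservoir, as stated in~\cite{phi12}.

A weaker result holds without regularity. Take any continuum with finite $\kappa$, and any $\Omega$ for which $\mu$ has a density. For $\delta>0$ the function $Y(z+\rmi\delta)+\delta$ belongs to a regular continuum, whose normal-mode density tends almost everywhere to that of $\mu$ as $\delta\to0$. These are probability densities, so they converge in $L^1$. It follows from (ii) that $\dot G$ can be approximated by a discrete reservoir to any accuracy, uniformly for all time.

\section{Construction of the coupling I} \label{sec:I}
The reservoir is built by repeatedly turning part of the continuum into a finite number of oscillators. This section describes one such conversion. We start from a reservoir $\kappa$ with finitely many atoms and a regular density $w$, and write $W=\int w\,\rmd\omega/(1+\omega^2)$.

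Some properties of this reservoir are needed first. On the real axis $Y$ is smooth, apart from simple poles at the atoms. Its real part is $w$ and its derivative is bounded for large $\omega$. By (\ref{R}), $R$ is then smooth on the real axis and $|R|\leq1/w$. It vanishes only at the atoms and, if $\Omega>0$, at $\omega=0$. Put $P=R/\omega^d$, with $d=1$ for $\Omega>0$ and $d=0$ for $\Omega=0$. The functions $R$ and $P$ and their first derivatives are polynomially bounded, uniformly for $\Omega\in\mathcal O_\Lambda$. As $\mathrm{Re}\,Y$ is locally bounded below up to the real axis, $S$ has the density $\mathrm{Re}\,R/(\pi\omega^{2d})$.

Choose a smooth even function $\zeta$, whose support is compact and avoids zero and the atoms, such that
\begin{equation} \label{zeta}
0\leq\zeta\leq\frac1{1+\omega^2},\qquad\int\zeta w\,\rmd\omega\geq\frac23W.
\end{equation}
Next choose a smooth even function $\eta$ with $0\leq\eta\leq1$, whose support is also compact and avoids zero and the atoms. We require the set $E=\{\eta=1\}$ to be a finite union of closed intervals containing the support of $\zeta$ in its interior. Define
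\begin{equation} \label{f}
u=\eta\,\rme^{\rmi\psi},\qquad f=w\sum_{k\geq1}u^k=\frac{wu}{1-u},
\end{equation}
where the phase $\psi(\omega)$ is odd and the series is summed as a distribution. For $\omega>0$ the derivative $\tau=\psi'$ is fixed by
\begin{equation} \label{tau}
\frac{\rmd\tau}{\rmd\omega}=\frac M{\varphi_1^2(\tau)},\qquad\tau(0)=\tau_0.
\end{equation}
Here $M$ and $\tau_0$ are large parameters and $\varphi_1$ is a smoothed version of $\varphi$, with $\varphi/2\leq\varphi_1\leq\varphi$. The solution of (\ref{tau}) is finite for all $\omega$ precisely because of (\ref{div}). Physically, $\tau(\omega)$ is the time at which the new oscillators return a signal of frequency $\omega$, and its rapid variation spreads the recurrence thinly over a long period. We alter $\psi$ by an arbitrarily small amount so that the finitely many positive points of $E$ where $\psi\in2\pi\mathbb Z$ lie in $\mathcal D$ and in the interior of $E$.

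Write $\check f(t)=\int f\rme^{-\rmi\omega t}\rmd\omega$, which is real because $f(-\omega)=f^*(\omega)$. Two estimates are proved in \ref{ap:osc}. The first is that, for fixed $M$ and all $l$ and $n$,
\begin{equation} \label{est1}
|\partial_t^l\check f(t)|\leq C_{l,n,M}(\tau_0+|t|)^{-n},\qquad t\leq T+1.
\end{equation}
In the same way $\int\sigma f\,\rmd\omega\to0$ as $\tau_0\to\infty$, for every fixed smooth function $\sigma$. The second is that, for an amplitude $B$ supported within the support of $\eta$, all $k\geq1$ and all real $t$,
\begin{equation} \label{est2}
\fl
\left|\int B\,\rme^{\rmi(k\psi-\omega t)}\rmd\omega\right|\leq Ck\left(M^{-1/2}+\tau_0^{a-1}\right)\left(\sup|B|+\int|B'|\,\rmd\omega\right)\varphi(|t|),
\end{equation}
where $C$ is independent of $M$ and $\tau_0$.

Let $h(\omega)$ be the function whose transform is $\check f$ multiplied by a fixed smooth cutoff, equal to $1$ for $t\leq T$ and to $0$ for $t\geq T+1$. By (\ref{est1}), $h$ is a Schwartz function, and it tends to zero in the Schwartz sense as $\tau_0\to\infty$. The new reservoir is
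\begin{equation} \label{knew}
\rmd\kappa_+=\rmd\kappa+\mathrm{Re}(f-h)\,\rmd\omega.
\end{equation}
The transform of $f-h$ vanishes for $t<T$. Consequently $\Gamma_+=\Gamma$ on $(-T,T)$, and $f-h$ is the boundary value of a function analytic in the upper half-plane. That function is the change in (\ref{Y}), so on the real axis
\begin{equation} \label{Ynew}
Y_+=Y+f-h.
\end{equation}

We must check that (\ref{knew}) is a reservoir of the same kind as before. The series in (\ref{f}) gives the Poisson kernel,
\begin{equation} \label{poisson}
w+\mathrm{Re}\,f=\frac w2+\frac w2\,\frac{1-\eta^2}{|1-u|^2}.
\end{equation}
In the interior of $E$ the last quotient is to be read as $2\pi\sum_l\delta(\psi-2\pi l)$. It is smooth and non-negative elsewhere, and it equals $1$ outside the support of $\eta$. Thus $\kappa_+$ keeps all the old atoms and acquires finitely many new ones, with frequencies and couplings
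\begin{equation} \label{atoms}
\omega_n\in E,\qquad\psi(\omega_n)\in2\pi\mathbb Z,\qquad\alpha_n^2=\frac{2\omega_n^2\,w(\omega_n)}{\tau(\omega_n)}.
\end{equation}
Its density satisfies $w_+\geq w/2-|h|\geq w/4$ for large $\tau_0$, and is regular.

As $\tau_0\to\infty$, the integrals of both $(1+\omega^2)^{-1}$ and $\zeta$ against $\kappa_+-\kappa$ tend to zero. On the support of $\zeta$ we have $w_+=w/2-\mathrm{Re}\,h$, so the integral of $\zeta$ against the new atoms tends to $\frac12\int\zeta w\,\rmd\omega\geq W/3$. For any $\delta>0$ and large enough $\tau_0$ we therefore have
\begin{equation} \label{mass}
W_+\leq\frac34W,\qquad\left|\int\frac{\rmd\kappa_+-\rmd\kappa}{1+\omega^2}\right|\leq\delta.
\end{equation}

It remains to find the effect on the oscillator. For large $\tau_0$ we have $|hR|\leq1/2$ on the whole real axis, and we define $\tilde R=R/(1-hR)$ and $\tilde P=\tilde R/\omega^d$. From (\ref{R}) and (\ref{Ynew}), $1/R_+=1/\tilde R+wu/(1-u)$, which rearranges to
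\begin{equation} \label{series}
\frac{R_+-R}{\omega^{2d}}=hP\tilde P-w\tilde P^2\sum_{k\geq1}(1-w\tilde R)^{k-1}\eta^k\rme^{\rmi k\psi}.
\end{equation}
The half of the continuum that was left in place in (\ref{poisson}) is what makes this series converge. Indeed $\mathrm{Re}\,R=w|R|^2$ gives
\begin{equation} \label{contract}
|1-wR|^2=1-w^2|R|^2,
\end{equation}
and $R$ has no zero on the support of $\eta$. On that support $\tilde R\to R$, together with its first derivative, as $\tau_0\to\infty$. Hence $|1-w\tilde R|\leq\rho$ there for large $\tau_0$, where $\rho<1$ does not depend on $M$, $\tau_0$ or $\Omega\in\mathcal O_\Lambda$.

The change in the density of $S$ is $1/\pi$ times the real part of (\ref{series}). We multiply (\ref{series}) by $g\rme^{-\rmi\omega t}$ and integrate; its complex conjugate is handled identically, with $g^*$ and $-t$. The function $ghP\tilde P$ and its derivative have $L^1$ norms $o(1)\|g\|$ as $\tau_0\to\infty$. Its transform is thus at most $o(1)\|g\|/(1+|t|)$, which is $o(1)\|g\|\varphi(|t|)$ by (\ref{env}). In the $k$th term of the sum, the supremum and the variation of the amplitude are at most $C\|g\|k\rho^k$. Applying (\ref{est2}) and summing over $k$, we obtain
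\begin{equation}
\left|K_+[g](t)-K[g](t)\right|\leq\left[CM^{-1/2}+o(1)\right]\|g\|\,\varphi(|t|),
\end{equation}
with $C$ independent of $M$. Taking first $M$ and then $\tau_0$ large, we can satisfy both (\ref{mass}) and
\begin{equation} \label{step}
\left|K_+[g](t)-K[g](t)\right|\leq\delta\,\|g\|\,\varphi(|t|),\qquad\Omega\in\mathcal O_\Lambda.
\end{equation}

For $\Omega$ outside $\mathcal O_\Lambda$, (\ref{step}) still holds with some finite constant in place of $\delta$. This is because the change in the density of $S$ is smooth, and outside a compact set it equals $\mathrm{Re}(hPP_+)/\pi$, which decreases rapidly together with its derivative. Its product with $g$ therefore has a transform bounded by $C\|g\|/(1+|t|)$.

\section{Construction of the coupling II} \label{sec:II}
We now iterate, starting from $\rmd\kappa_0=w_0\rmd\omega$. In passing from $\kappa_j$ to $\kappa_{j+1}$ we use $\delta=2^{-j-1}\varepsilon$ and replace $\Lambda$ by $\Lambda+j$. An oscillator, once created, is never altered. Let $\kappa$ be the sum of all the atoms, so that $\kappa$ is a discrete reservoir with frequencies in $\mathcal D$. By (\ref{mass}) the integrals $\int\rmd\kappa_j/(1+\omega^2)$ are bounded and $W_j\to0$. Hence
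\begin{equation} \label{conv}
\int\frac{\rmd\kappa}{1+\omega^2}<\infty,\qquad\int\frac{|\rmd\kappa_j-\rmd\kappa|}{1+\omega^2}\to0.
\end{equation}

It follows from (\ref{res}) and (\ref{conv}) that $m_j(s)\to m(s)$ for every $s>0$, so the probability measures $\mu_j$ converge weakly to $\mu$. For $\Omega>0$ the measures $S_j$ then converge to $S$ away from $\omega=0$. No mass can collect at $\omega=0$, because $S_j$ and $S$ all have total mass $\Omega^{-2}$. Thus $S_j\to S$ weakly. A weight with $\|g\|<\infty$ is continuous and polynomially bounded, so $K_j[g]\to K[g]$ as tempered distributions.

For $\Omega\in\mathcal O_\Lambda$, (\ref{step}) shows that the continuous functions $K_j[g]-K_0[g]$ converge uniformly and are bounded by $\varepsilon\|g\|\varphi$. This proves (ii). Any other $\Omega>0$ lies in $\mathcal O_{\Lambda+j}$ for all but finitely many $j$. The exceptional steps are covered by the last paragraph of section~\ref{sec:I}, and (iii) follows.

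Finally, every $\Gamma_j$ equals $\Gamma_0$ on $(-T,T)$, and by (\ref{conv}) so does $\Gamma$. In the identity
\begin{equation}
R_j-R_0=-(Y_j-Y_0)R_jR_0,
\end{equation}
the first factor on the right is the Fourier--Laplace transform of a distribution supported in $t\geq T$, and the other two are transforms of functions supported in $t\geq0$. Their convolution vanishes for $t<T$, so $G_j=G_0$ on $[0,T]$. Letting $j\to\infty$ gives (i) and completes the proof.

\section{Quantization and diagonalization of the Hamiltonian} \label{sec:quant}
The discrete system is quantized by imposing $[\hat q,\hat\Pi_q]=\rmi\hbar$ and $[\hat X_n,\hat\Pi_{n'}]=\rmi\hbar\delta_{nn'}$, with all other commutators zero. The Heisenberg equations are the classical ones, so the results above apply to $[\hat q(t),\hat q(0)]=-\rmi\hbar G(t)$ and to the mean motion in coherent states.

The diagonalization is a standard use of the spectral theorem. By (\ref{res}), a vector orthogonal to $(A+s)^{-1}e_0$ for all $s>0$ obeys $q+\sum_n\alpha_nX_n/(\omega_n^2+s)=0$. Letting $s\to\infty$ gives $q=0$, and uniqueness of the Stieltjes transform then gives $X_n=0$. So $e_0$ is cyclic, and $A$ is unitarily equivalent to multiplication by $\omega^2$ on the even functions in $L^2(\mu)$, with $e_0$ represented by the function $1$. Since $\dot G\to0$ by (ii) and (iii), $\mu$ has no atoms. The unit vector $e_n$ along $X_n$ obeys $(A-\omega_n^2)e_n=-\alpha_ne_0$, and is therefore represented by $\alpha_n/(\omega_n^2-\omega^2)$. For $\Omega>0$, and with the zero-point energy dropped, we obtain
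\begin{eqnarray}
\hat H=\int_0^\infty2\,\rmd\mu(\omega)\,\hbar\omega\,\hat C^\dagger(\omega)\hat C(\omega), \label{H}\\
\hat q(t)=\int_0^\infty2\,\rmd\mu(\omega)\left(\frac\hbar{2\omega}\right)^{1/2}\left[\hat C(\omega)\rme^{-\rmi\omega t}+\mathrm{h.c.}\right]. \label{qC}
\end{eqnarray}
The operators $\hat C$ and $\hat C^\dagger$ obey the usual commutation relations, with the delta function taken relative to the measure $2\,\rmd\mu$. The expression for $\hat X_n$ is (\ref{qC}) with the extra factor $\alpha_n/(\omega_n^2-\omega^2)$. The countably many original oscillators thus combine into uncountably many normal modes, whose frequencies form a singular continuous spectrum.

\section{Thermal equilibrium} \label{sec:thermal}
\subsection{Thermal correlation functions}
At inverse temperature $\beta$, each mode in (\ref{H}) is occupied according to the Planck distribution. Equation (\ref{qC}) then gives
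\begin{equation} \label{qq}
\langle\hat q(t)\hat q(0)\rangle=K[g_\beta](t),\qquad g_\beta(\omega)=\frac{\hbar\omega}2\left[1+\coth\left(\frac{\beta\hbar\omega}2\right)\right].
\end{equation}
The mixed and momentum correlation functions have the weights $\pm\rmi\omega g_\beta$ and $\omega^2g_\beta$. All these weights have norm at most $C(1+1/\beta)$. By (\ref{main}), each correlation function differs from its continuum value by at most
\begin{equation} \label{qqbound}
C\varepsilon\,(1+1/\beta)\,\varphi(|t|)
\end{equation}
for $1/\Lambda\leq\Omega\leq\Lambda$, at every time and every temperature, including zero. The reservoir does not depend on the temperature. For $w_0=\gamma$ the momentum correlation function has a well-known singularity at $t=0$, which cancels in the difference. For $\Omega=0$, the case of the Ohmic coupling in~\cite{phi12}, the momentum correlation function is $K[g_\beta]$ and (\ref{qqbound}) applies to it.

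Unlike the response, (\ref{qq}) cannot agree exactly with the continuum on any time interval. It is the boundary value of a function analytic in a strip, so agreement on an interval would force $\mu=\mu_0$.

\subsection{Approach to equilibrium}
Suppose now that $\Omega>0$ and that $\kappa_0$ is finite. By (i), the two reservoirs have the same $\Gamma(0)$ and hence the same $\omega_b$. Let the oscillator start in an arbitrary state, uncorrelated with the reservoir, and let the reservoir start in the thermal state of its uncoupled oscillators. Then
\begin{equation} \label{heis}
\hat q(t)=\dot G(t)\hat q(0)+G(t)\hat\Pi_q(0)+\hat\xi(t),
\end{equation}
where $\hat\xi$ is linear in the initial reservoir operators and is Gaussian with zero mean. The reduced dynamics is completely determined by $G$, $\dot G$, $\ddot G$ and the symmetrized covariance matrix $\mathsf N(t)$ of $\hat\xi(t)$ and its time derivative. The first three are controlled by (i)--(iii). In \ref{ap:noise} we show that
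\begin{equation} \label{Nbound}
\sup_{t\geq0}\|\mathsf N(t)-\mathsf N_0(t)\|\leq C\varepsilon\,(1+1/\beta),\qquad1/\Lambda\leq\Omega\leq\Lambda,
\end{equation}
where $C$ does not depend on $T$, $\varepsilon$ or $\beta$. We also show that, for every $\Omega>0$, $\mathsf N(t)$ tends to the equilibrium covariance matrix of $\hat q$ and $\hat\Pi_q$ given by (\ref{qq}).

Since $G$, $\dot G$ and $\ddot G$ tend to zero, the characteristic function of the oscillator converges to that of the reduced thermal state of the coupled system, whatever the initial state. This is the relaxation found in~\cite{bar23} for a continuum. It takes place here even though the friction kernel, and the force exerted by the free reservoir, are almost periodic in time.

\section{Conclusions} \label{sec:concl}
A continuum reservoir is convenient, but it is not required for permanent damping or for thermalization of a harmonic oscillator. A countable set of oscillators can give the damping law exactly for any finite time, and can follow the classical and quantum dynamics of the continuum for all time to any desired accuracy. What distinguishes the two kinds of reservoir is the square integrability of the late-time motion. A discrete reservoir must leave a tail with $\int\dot q^2\rmd t=\infty$, and every envelope (\ref{env}) allowed by this condition can be attained.

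The reservoirs constructed here have frequencies that accumulate, with ever weaker couplings. Some accumulation is unavoidable, for otherwise $R$ is meromorphic, $\mu$ is atomic and the motion is almost periodic. We have made no attempt to keep the number of oscillators created at each step small, and the construction is not offered as a numerical method. The late-time results also use the linearity of the system. An anharmonic oscillator experiences the exact friction kernel up to time $T$, but whether a discrete reservoir can bring it to equilibrium is not settled by this work.

\appendix
\section{Oscillatory integrals} \label{ap:osc}
Here we prove (\ref{est1}) and (\ref{est2}). It is enough to consider $\omega>0$, as negative frequencies give the complex conjugates of integrals of the same form. Since $a$ can be increased in (\ref{env}), we assume $3/4\leq a<1$ and put $\vartheta=2a-1$, so that $1/2\leq\vartheta<1$. From (\ref{env}),
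\begin{equation} \label{doubling}
\varphi(t/c)\leq c^a\varphi(t)\quad(c\geq1),\qquad\varphi(t)\geq\varphi(0)(1+t)^{-a}.
\end{equation}
Define $\varphi_1(t)$ as the average of $\varphi(ct)$ over $1\leq c\leq2$ with a smooth, non-negative, compactly supported weight. Then $\varphi/2\leq\varphi_1\leq\varphi$ and $|\varphi_1^{(n)}(t)|\leq C_nt^{-n}\varphi(t)$. For $\tau\geq1$ the $n$th derivative of $M/\varphi_1^2(\tau)$ is therefore $O(\tau^{2a-n})$. Repeated differentiation of (\ref{tau}) gives
\begin{equation} \label{taubounds}
\tau\geq\tau_0,\qquad\tau'\geq\frac M{2\varphi^2(\tau)},\qquad|\tau^{(n)}|\leq C_{n,M}\,\tau^{1+n\vartheta}
\end{equation}
on the support of $\eta$.

The alteration of $\psi$ in section~\ref{sec:I} is made after $M$ and $\tau_0$ have been chosen. We first add a small constant, so that $\psi\notin2\pi\mathbb Z$ at the endpoints of $E$. We then add small smooth bumps that move each solution of $\psi\in2\pi\mathbb Z$ in $E$ into the dense set $\mathcal D$. The alteration can be made as small as we wish in any finite number of derivatives. Only finitely many derivatives enter the required smallness of $h$, and (\ref{taubounds}) has room to spare, so all the estimates survive.

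To prove (\ref{est1}), we note that the non-negative function $1-\eta$ has a bounded second derivative, so $|\eta'|^2\leq C(1-\eta)$. A term in the $n$th derivative of $\eta^k$ with $n_1$ factors $\eta'$ and $n_2$ factors of higher order has $n_1+2n_2\leq n$. For $k>n$ it is bounded by
\begin{equation}
Ck^{n_1+n_2}(1-\eta)^{n_1/2}\eta^{k-n}\leq C'k^{n_1/2+n_2}\leq C'k^{n/2}.
\end{equation}
Let $\Phi=k\psi-\omega t$, with $t\leq T+1$ and $\tau_0\geq2(T+1)$. Then $\Phi'=k\tau-t\geq(k\tau+|t|)/3$. For fixed smooth $\sigma$, the bounds just obtained imply
\begin{equation}
|(\sigma w\eta^k)^{(n)}|\leq C(\Phi')^{n\vartheta},\qquad|\Phi^{(n+1)}|\leq C(\Phi')^{1+n\vartheta}.
\end{equation}
Each integration by parts in $\int\sigma w\eta^k\rme^{\rmi\Phi}\rmd\omega$ thus gains a factor $(\Phi')^{\vartheta-1}$, and there are no boundary terms. After $n$ integrations the integral is $O((k\tau_0+|t|)^{-n(1-\vartheta)})$. For large $n$ this can be summed over $k$. The choice $\sigma=(-\rmi\omega)^l$ gives (\ref{est1}), and the choice $t=0$ gives $\int\sigma f\,\rmd\omega\to0$.

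For (\ref{est2}) we use van der Corput's lemma (\cite{ste93}, chapter~VIII, section~1.2). It states that if $|\Phi^{(n)}|\geq\lambda$ on an interval, where either $n=2$, or $n=1$ and $\Phi'$ is monotonic, then on that interval
\begin{equation} \label{vdc}
\left|\int B\,\rme^{\rmi\Phi}\rmd\omega\right|\leq C\lambda^{-1/n}\left(\sup|B|+\int|B'|\,\rmd\omega\right)
\end{equation}
with an absolute constant $C$. As $\tau$ is increasing, the set where $|k\tau-t|\leq|t|/2$ is an interval, which is empty unless $t>0$. On this interval $\tau\geq t/(2k)$, so (\ref{doubling}) and (\ref{taubounds}) give
\begin{equation}
\Phi''=k\tau'\geq\frac{kM}{2(2k)^{2}\varphi^2(t)}.
\end{equation}
The case $n=2$ of (\ref{vdc}) yields the term $M^{-1/2}$ in (\ref{est2}). On the at most two remaining intervals, $\Phi'$ is monotonic and $|\Phi'|\geq(\tau_0+|t|)/5$. Since $(\tau_0+|t|)^{-1}\leq\tau_0^{a-1}\varphi(|t|)/\varphi(0)$ for $\tau_0\geq1$, the case $n=1$ yields the other term.

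\section{Reservoir contribution to the fluctuations} \label{ap:noise}
We express $\mathsf N$ through the functions (\ref{K}) by means of a Matsubara sum, as is customary for the damped oscillator~\cite{gra88}. Let $A_R$ be the diagonal operator with entries $\omega_n^2$, and put $r_s=(A+s)^{-1}e_0$. The vector $r_s$ is orthogonal to the subspace $q=0$ in the scalar product defined by $A+s$. Hence
\begin{eqnarray}
0\oplus(A_R+s)^{-1}=(A+s)^{-1}-\frac{|r_s\rangle\langle r_s|}{m(s)}, \label{krein1}\\
0\oplus A_R(A_R+s)^{-1}=A(A+s)^{-1}-|e_0\rangle\langle e_0|+\frac{s\,|r_s\rangle\langle r_s|}{m(s)}. \label{krein2}
\end{eqnarray}
The thermal covariances of the reservoir displacements and momenta are obtained by applying $\beta^{-1}\sum_{l\in\mathbb Z}$ to the left-hand sides, with $s=s_l=(2\pi l/\beta\hbar)^2$. The term $l=0$ is taken as the limit $s\to0$ of quadratic forms, and at zero temperature the sum becomes an integral.

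In $\hat q(t)$, the initial displacements and momenta appear with the coefficient vectors $\cos(tA^{1/2})e_0$ and $A^{-1/2}\sin(tA^{1/2})e_0$. Their scalar products with $r_s$ are
\begin{equation} \label{ab}
a_s=K\!\left[\frac{\omega^2}{\omega^2+s}\right],\qquad b_s=K\!\left[\frac{\rmi\omega}{\omega^2+s}\right],
\end{equation}
which satisfy $\dot b_s=a_s$ and $sb_s=G+\dot a_s$. Define $k_s=1/m(s)-s=-\ddot a_s(0)/a_s(0)$, which lies between $\Omega^2$ and $\omega_b^2$ by (\ref{res}). Inserting the coefficient vectors in (\ref{krein1}) and (\ref{krein2}), we find
\begin{eqnarray}
\fl
\frac12\left\langle\hat\xi(t)\hat\xi(t')+\hat\xi(t')\hat\xi(t)\right\rangle=\mathrm{Re}\,K[g_\beta](t-t')-\frac1\beta\sum_{l\in\mathbb Z}D_{s_l}(t,t'), \label{noise}\\
\fl
D_s(t,t')=(s+k_s)a_s(t)a_s(t')-G(t)\dot a_s(t')-\dot a_s(t)G(t')-\dot a_s(t)\dot a_s(t')-sk_sb_s(t)b_s(t'). \nonumber
\end{eqnarray}
The same formulae hold for the continuum. The entries of $\mathsf N(t)$ are the values at $t'=t$ of (\ref{noise}) and of its derivatives $\partial_t$ and $\partial_t\partial_{t'}$.

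Because $\int(1+\omega^4)\rmd S=\Omega^{-2}+\omega_b^2$ is finite, we have, uniformly in $t$,
\begin{equation} \label{abbounds}
\fl
|G|+|\dot G|\leq C,\qquad|a_s|+|\dot a_s|+|\ddot a_s|\leq\frac C{1+s},\qquad\sqrt s\,|b_s|\leq\frac C{\sqrt{1+s}}.
\end{equation}
The norms (\ref{norm}) of the corresponding weights obey the same bounds. By (\ref{main}), each of these functions therefore differs from its continuum value by at most $C\varepsilon$ times its bound in (\ref{abbounds}). Also $a_s(0)\geq1/(s+\omega_b^2)$ by (\ref{res}), so $k_s$ differs from its continuum value by at most $C\varepsilon$. It follows that $D_s$ and the two derivatives we need are bounded by $C/(1+s)$, and differ from their continuum values by at most $C\varepsilon/(1+s)$. The identity
\begin{equation}
\frac1\beta\sum_{l\in\mathbb Z}\frac1{1+s_l}=\frac\hbar2\coth\left(\frac{\beta\hbar}2\right),
\end{equation}
together with (\ref{qqbound}), now gives (\ref{Nbound}).

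For fixed $s$, each function in (\ref{abbounds}) tends to zero as $t\to\infty$. For the continuum this is the Riemann--Lebesgue lemma, and (ii) and (iii) extend it to the discrete reservoir for every $\Omega>0$. By dominated convergence the sum in (\ref{noise}) and its derivatives tend to zero at $t'=t\to\infty$. Only the equilibrium term remains, as stated in section~\ref{sec:thermal}.

\end{document}
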